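\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the transverse invariance of the $\beta_3$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collari associated to a closed braid, and to a root of a cubic potential, a cycle in the corresponding deformation of Khovanov's $\mathfrak{sl}_3$-complex, and showed that this cycle is a transverse invariant. We give a shorter proof. The cycle generates the image of a chain map which only adds dots to the strands. This chain map commutes with the equivalences and the homotopies associated to the transverse Markov moves, and so a single argument covers all the moves.
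\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivations}
Endow $\mathbb{R}^3$ with the contact structure $\xi_{sym}=\ker(dz+x\,dy-y\,dx)$. A link is \emph{transverse} if it meets the planes of $\xi_{sym}$ transversely at each of its points. Such links are studied up to isotopy through transverse links, and this study can be carried out with braids.

\begin{theorem}[Bennequin \cite{Ben}, Orevkov and Shevchishin \cite{OS}, Wrinkle \cite{Wri}]
Each transverse isotopy class contains a closed braid around the $z$-axis. Two braids give the same class exactly when one can pass from one to the other by braid relations, conjugations, and positive stabilisations and destabilisations (the \emph{transverse Markov moves}).
\end{theorem}

For instance, these moves preserve the \emph{self-linking number} $sl(B)=w(B)-n$ of a braid $B$ with $n$ strands and writhe $w(B)$.

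The first transverse invariant in Khovanov homology is due to O.~Plamenevskaya (\cite{Pla}). H.~Wu found its analogues $\psi_N$ in $\mathfrak{sl}_N$-homology (\cite{Wu}). Versions in the deformations of Khovanov homology were given by R.~Lipshitz, L.~Ng and S.~Sarkar (\cite{LNS}) and by C.~Collari (\cite{Col2}). In \cite{Col}, Collari extended $\psi_3$ to the deformations of Khovanov's $\mathfrak{sl}_3$-homology (\cite{Kho}) constructed by M.~Mackaay and P.~Vaz (\cite{MV}). The resulting cycles are called $\beta_3$-invariants.

\subsection*{Outline and statement of results}
Throughout the paper $R$ is a non-zero commutative ring, and
\[ \omega(x)=x^3+a_2x^2+a_1x+a_0=(x-r)P(x)\in R[x] \]
is a \emph{potential} with a chosen root $r\in R$, of any multiplicity. A closed braid diagram $D$ has an $\mathfrak{sl}_3$-complex $C^\bullet(D)$, which depends on $\omega$ and contains a chain $\beta(D)=\beta_{\omega,r}(D)$ (see Definition~\ref{def:beta}). We identify a braid with its closure, and write $\overline{B}$ for the mirror of $B$. Our purpose is to give a new proof of the main theorem of \cite{Col}.

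\begin{theorem}[Collari, {\cite[Theorem 2]{Col}}]\label{thm:main}
For each braid $B$ the chain $\beta(\overline{B})$ is a cycle. Given a sequence of transverse Markov moves from $B$ to $B'$, the chain map $\Phi$ associated to the mirror sequence satisfies
\[ \Phi(\beta(\overline{B}))=\beta(\overline{B'}). \]
In a graded (resp.\ filtered) theory, the chain $\beta(\overline{B})$ has quantum degree (resp.\ filtered degree) $-2sl(B)$.
\end{theorem}

The proof in \cite[Section 4]{Col} first checks that $\beta$ is a cycle, and then follows $\beta$ through the matrices of foams associated to each Reidemeister move and to its inverse. The first move requires a six-term formula and a polynomial identity, the second the factorisation of an off-diagonal entry, and the third an inspection of the maps to and from an auxiliary complex.

We replace these verifications with one observation. Mark the $n$ points where a ray from the braid axis meets the diagram, and let $X_i$ add a dot at the $i$-th point. Then
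\[ P(X_1)\cdots P(X_n)\,C^\bullet(D)=R\,\beta(D) \]
(Proposition~\ref{prop:image}). The left-hand side is a sub-complex, so $\beta$ is a cycle. It is also respected by every map, and every homotopy, supported away from the marked points, and this gives the invariance. Of the formulae for a move we use a single matrix entry, whose only role is to fix a sign (Remark~\ref{rem:unit}). The formulae for the inverse move are not used at all.

The ingredients have the following precedents. When the roots of $\omega$ are distinct elements of a field, $P(X_i)$ is a multiple of one of Gornik's idempotents, and our Lemma~\ref{lem:vertex} is the rule that adjacent edges carry different roots (\cite{Gor}, \cite[Section 3]{MV}; see \cite{BNM,RW} for the use of such idempotents). For the theta web and any potential, that lemma amounts to \cite[Lemma 10]{Col}; we prove it afresh. The image of $P(X)$ at a single marked point is the reduced complex of Lewark and Lobb (\cite{LL}). Finally, Proposition~\ref{prop:image} is close in spirit to Roberts' description of Plamenevskaya's cycle as the bottom of the annular filtration (\cite{Rob}, see also \cite{HS}). Our contribution is Proposition~\ref{prop:image} and the proof of invariance based on it.

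Sections 2 and 3 recall the construction of Mackaay and Vaz. The whole proof is in Section 4.

\section{Webs and foams}

A \emph{web} is a finite oriented trivalent graph in the plane, possibly with vertex-free circles, in which every vertex is a source or a sink. A \emph{foam} is a cobordism between webs, embedded in $\mathbb{R}^2\times[0,1]$, whose sheets meet in threes along singular curves. Sheets may carry dots, and a dot moves freely in its sheet. The \emph{degree} of a foam $F$ with $k$ dots is
\[ \deg F=-2\chi(F)+\chi(\partial F)+2k. \]

Mackaay and Vaz evaluate each closed foam to an integral polynomial in $a_2,a_1,a_0$ (their parameters $a,b,c$ are $-a_2,-a_1,-a_0$). For a web $W$, let $T(W)$ be the $R$-module spanned by the foams from $\emptyset$ to $W$, modulo the linear combinations all of whose closures evaluate to zero. A foam from $W$ to $W'$ induces a map $T(W)\to T(W')$ by glueing.

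Given a point $p\in W$ which is not a vertex, the \emph{dot operator} $X_p$ on $T(W)$ adds a dot next to $p$. It depends only on the edge or circle containing $p$. Dot operators commute with each other. Moreover, a foam which is a product near $\{p\}\times[0,1]$ commutes with $X_p$, because the dot slides along this segment. We need the following basic properties of the construction.

\begin{proposition}[Mackaay-Vaz, {\cite[Section 2]{MV}}]\label{prop:MV}\leavevmode
\begin{enumerate}[(1)]
\item Each dot operator is annihilated by $\omega$. The dot operators $X,Y,Z$ of the three edges at a vertex satisfy
\[ X+Y+Z=-a_2,\qquad XY+YZ+ZX=a_1. \]
\item If $W$ consists of $m$ circles, with dot operators $X_1,\dots,X_m$, then
\[ T(W)=R[X_1,\dots,X_m]/(\omega(X_1),\dots,\omega(X_m)), \]
where $1$ is a union of undotted disks. Capping off an innermost circle, say the $i$-th, sends $1,X_i,X_i^2$ to $0,0,-1$ and is linear in the other variables.
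\item The evaluation of a closed foam $F$ is homogeneous of degree $\deg F$, where $\deg a_i=6-2i$. In particular, it is zero if $\deg F<0$.\qed
\end{enumerate}
\end{proposition}

\section{The $\mathfrak{sl}_3$-complex of a closed braid}

\subsection{The complex and its gradings}
We draw closed braids around the origin, with crossings at distinct angles. Positions are numbered from the outside inwards, so that $\sigma_i^{\pm1}$ involves the positions $i$ and $i+1$.

A \emph{resolution} of a diagram $D$ is a web obtained by replacing each crossing in one of two ways. The first is the oriented smoothing. In the second, the two incoming strands end at a common vertex, the two outgoing strands start from another vertex, and a \emph{thick edge} joins these vertices. The \emph{oriented resolution} $O_D$ is the one without thick edges; it has one circle for each strand.

The homological degree of a resolution is the number of its thick edges at negative crossings, minus the number of those at positive crossings. The module $C^k(D)$ is the direct sum of the $T(W)$ over the resolutions $W$ of degree $k$. The differential $d\colon C^k(D)\to C^{k+1}(D)$ is a signed sum of foams which are products away from the crossings.

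In a \emph{graded theory} $R$ is a graded ring, $a_i$ is homogeneous of degree $6-2i$, and $r$ is homogeneous of degree $2$.\footnote{The condition on $r$ is automatic if $R$ is a domain, as in \cite{Col}. Indeed, if the top (resp.\ bottom) homogeneous part $s$ of $r$ had degree greater (resp.\ smaller) than $2$, then $s^3\neq0$ would be the top (resp.\ bottom) part of $\omega(r)$.} Then $T(W)$ is graded by the degree of foams. In a \emph{filtered theory} $R$ is trivially graded, and $\mathcal{F}_jT(W)$ is the span of the foams of degree at most $j$. The quantum grading, or filtration, on $C^k(D)$ is obtained by adding $2w(D)-k$ to these degrees.

\subsection{The maps associated to the moves}
The mirror of a sequence of transverse Markov moves is made of planar isotopies, of the following \emph{elementary moves} $D\to D'$, and of their inverses.
\begin{enumerate}[(R1)]
\item The removal of a negative curl. Here $D$ has $n+1$ strands, a single letter $\sigma_n^{-1}$, and no letter $\sigma_n$. Deleting that letter gives the $n$-braid $D'$.
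\item The deletion of a pair $\sigma_i^{\pm1}\sigma_i^{\mp1}$.
\item One fixed braid-like version of the third Reidemeister move (called $R_3^\circ$ in \cite{Col}).
\end{enumerate}
The other braid-like third moves are compositions of (R2), (R3) and their inverses, and their maps are defined by composition. A planar isotopy carries resolutions and foams along with it. As usual, when crossings are re-ordered the signs are chosen to be $+1$ on the oriented resolution.

An elementary move takes place in a disk $\Delta$; for (R1) this is a small neighbourhood of the disk bounded by the curl. In \cite[Section 2.2]{MV}, Mackaay and Vaz associate to the move and to its inverse two chain maps
\[ f\colon C^\bullet(D)\to C^\bullet(D'),\qquad g\colon C^\bullet(D')\to C^\bullet(D), \]
and show that there is a homotopy $h\colon C^\bullet(D)\to C^{\bullet-1}(D)$ with
\begin{equation}\label{eq:homotopy}
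gf=\mathrm{id}+dh+hd.
\end{equation}
We adopt the signs of \cite{Col}, where both maps for (R1) are multiplied by $-1$. The map $\Phi$ in Theorem~\ref{thm:main} is the composition of these maps along the sequence. Only two features of their definition will be used.
\begin{enumerate}[(a)]
\item \emph{Locality.} The entries of $f$, $g$ and $h$ are linear combinations of foams which are products outside $\Delta\times[0,1]$.
\item \emph{Normalisation.} The entry $T(O_D)\to T(O_{D'})$ of $f$ is the identity for (R2) and (R3). For (R1) it is minus the cap on the innermost circle.
\end{enumerate}

\section{Transverse invariance via dot operators}

\subsection{The $\beta$-chain as an image}
Let $D$ be a closed braid with $m$ strands, and choose a ray from the origin which avoids the crossings. It meets $D$, and each of its resolutions, in points $p_1,\dots,p_m$, numbered from the outside inwards. The dot operators $X_i=X_{p_i}$ commute with $d$. Thus, for each $n\leq m$ we have a chain map
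\[ \Pi_n=P(X_1)\cdots P(X_n)\colon C^\bullet(D)\longrightarrow C^\bullet(D), \]
which preserves each summand $T(W)$.

\begin{definition}[\cite{Col}]\label{def:beta}
The \emph{$\beta$-chain} of $D$ is
\[ \beta(D)=P(X_1)\cdots P(X_m)\cdot1\in T(O_D)\subseteq C^0(D). \]
\end{definition}

In other words, each circle of $O_D$ is filled with a disk decorated by $P$. This does not depend on the ray, and is preserved by planar isotopies.

\begin{lemma}\label{lem:vertex}
If $X$ and $Y$ are the dot operators of two edges at a vertex, then $P(X)P(Y)=0$.
\end{lemma}
\begin{proof}
Let $Z$ be the dot operator of the third edge. Since $P(x)=x^2+(a_2+r)x+(a_1+a_2r+r^2)$, Proposition~\ref{prop:MV}(1) gives
\[ (Z-r)(Y-r)=a_1+X(a_2+X)+r(a_2+X)+r^2=P(X). \]
Hence $P(X)P(Y)=(Z-r)\,\omega(Y)=0$.
\end{proof}

Order the crossings of $D$ by turning once around the origin, starting from the ray and following the orientation of the braid. This also orders the thick edges of each resolution.

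\begin{proposition}\label{prop:image}
Let $D$ be a closed braid with $m$ strands, and let $n\leq m$.
\begin{enumerate}[(1)]
\item If the first thick edge of a resolution $W$ replaces a letter $\sigma_i^{\pm1}$ with $i<n$, then $\Pi_nT(W)=0$.
\item We have $\Pi_mC^\bullet(D)=R\,\beta(D)$. In particular, $\beta(D)$ is a cycle.
\end{enumerate}
\end{proposition}
\begin{proof}
Between the ray and its first thick edge, $W$ consists of parallel arcs. Therefore the edges through $p_i$ and $p_{i+1}$ meet at a vertex, and (1) follows from Lemma~\ref{lem:vertex}.

By (1), $\Pi_m$ vanishes on all the summands other than $T(O_D)$. Since $(X_i-r)P(X_i)=0$, it sends $q(X_1,\dots,X_m)\in T(O_D)$ to $q(r,\dots,r)\,\beta(D)$. So $R\,\beta(D)$ is the image of a chain map. It is thus a sub-complex concentrated in degree $0$, whence $d\beta(D)=0$.
\end{proof}

\subsection{The invariance and the degree of the $\beta$-chain}

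\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have just seen that the $\beta$-chains are cycles. Let $D\to D'$ be any elementary move, and let $n$ be the number of strands of $D'$. Place the ray just after the crossings involved in the move, so that these come last and $p_1,\dots,p_n$ lie outside $\Delta$. By locality, $f$ and $h$ commute with $\Pi_n$. Moreover, $\beta(D)=\Pi_ny$ for an element $y\in T(O_D)$, namely $y=P(X_{n+1})$ for (R1) and $y=1$ otherwise.

By Proposition~\ref{prop:image}(2), the chain $f\beta(D)=\Pi_nfy$ lies in $T(O_{D'})$. So it is computed by the entry in (b) alone. As $P$ is monic of degree $2$, minus the cap sends $P(X_{n+1})$ to $1$, and in all cases we obtain
\[ f\beta(D)=\beta(D'). \]

A resolution of $D$ of degree $-1$ has a thick edge at a positive crossing. Its first thick edge replaces some $\sigma_i^{\pm1}$ with $i<n$, because the only other candidate is the crossing of the curl in (R1), which is negative and comes last. By Proposition~\ref{prop:image}(1) we get $\Pi_nC^{-1}(D)=0$, and so $h\beta(D)=\Pi_nhy=0$. Now \eqref{eq:homotopy} yields
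\[ g\beta(D')=gf\beta(D)=\beta(D)+dh\beta(D)+hd\beta(D)=\beta(D). \]
Composing along the sequence of moves, we conclude that $\Phi(\beta(\overline{B}))=\beta(\overline{B'})$.

It remains to compute the degree. Let $B$ have $n$ strands. A disk with $k$ dots has degree $2k-2$. Thus, before the shift, $\beta(\overline{B})$ is homogeneous of degree $2n$ in a graded theory, and lies in $\mathcal{F}_{2n}$ in a filtered one. Capping off all the circles sends $\beta(\overline{B})$ to $(-1)^n\neq0$. The same operation lowers the degree by $2n$, so it annihilates $\mathcal{F}_{2n-1}$ by Proposition~\ref{prop:MV}(3). Hence the degree is exactly $2n$ in both cases, and after the shift it becomes
\[ 2n+2w(\overline{B})=2n-2w(B)=-2sl(B).\qedhere \]
\end{proof}

We close with two by-products of the argument.

\begin{remark}\label{rem:unit}
Let $f$, $g$ be any chain maps, and $h$ any homotopy, satisfying \eqref{eq:homotopy} and (a). The proof above still gives $f\beta(D)=u\,\beta(D')$ for some $u\in R$, and $u\,g\beta(D')=\beta(D)$. Comparing the coefficients of $\prod_iX_i^2\in T(O_D)$ in the last equality, we see that $u$ is a unit. So invariance up to a unit holds for every choice of local equivalences. The maps of Mackaay and Vaz are specialised from the ring $\mathbb{Z}[r,b_1,b_0]$, with $P=x^2+b_1x+b_0$, and the only units of this ring are $\pm1$. For these maps, therefore, (b) does nothing more than select the sign.
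\end{remark}

\begin{remark}
Let $D$ have $m$ strands, and suppose that $c\,\beta(D)=dz$ with $c\in R$ and $z\in C^{-1}(D)$. Applying $\Pi_m$ we find $c\,P(r)^m\beta(D)=d\,\Pi_mz=0$, that is, $c\,\omega'(r)^m=0$. Thus, if $R$ is a domain and $r$ is a simple root, the homology class of $\beta(D)$ is non-zero and non-torsion. This recovers \cite[Proposition 3(1)]{Col} without any computation of the homology.
\end{remark}

\end{document}
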